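# The sharp decay threshold for the $\ell^p$-boundedness of wave operators for fourth order Schrödinger operators on the lattice $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=\Delta^2+V$ on $\ell^2(\mathbb Z)$, where $V$ is real and $\sum\langle n\rangle^3|V(n)|<\infty$. We prove that the wave operators $W_\pm(H,\Delta^2)$ and their adjoints are of weak type $(1,1)$ and bounded on $\ell^p(\mathbb Z)$ for $1<p<\infty$. Nothing is assumed about resonances or embedded eigenvalues. For $|V(n)|\lesssim\langle n\rangle^{-\beta}$, this lowers the conditions $\beta>17,19,27$ of Huang and Yao to $\beta>4$. The new condition is sharp: there is a potential $V=O(\langle n\rangle^{-4})$ whose wave operators are unbounded on $\ell^p$ for every $p\ne2$. For $\beta>4$ we also characterize the potentials whose wave operators are bounded on $\ell^1$ or on $\ell^\infty$.

## 1. Introduction and main results

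### 1.1. Introduction

Let $(\Delta\phi)(n)=\phi(n+1)+\phi(n-1)-2\phi(n)$, and let $H=\Delta^2+V$ with $V$ real. Write $V\in\ell^1_s$ if $\sum\langle n\rangle^s|V(n)|<\infty$, where $\langle n\rangle=(1+n^2)^{1/2}$. For $V\in\ell^1$ the wave operators
$$W_\pm=\operatorname*{s-lim}_{t\to\mp\infty}e^{itH}e^{-it\Delta^2}$$
exist and are complete, by the Kato–Rosenblum theorem. Their $\ell^p$ bounds transfer estimates from $\Delta^2$ to $H$ through the identity
$$F(H)P_{ac}(H)=W_\pm F(\Delta^2)W_\pm^*.\tag{1.1}$$

The $L^p$ theory of wave operators goes back to Yajima [19]. Second order operators on the line were treated by Weder [18], Galtbayar–Yajima [8] and D'Ancona–Fanelli [4], and on $\mathbb Z$ by Cuccagna [3]. For higher order operators on $\mathbb R^d$, see Goldberg–Green [9], Erdoğan–Green [7], Mizutani–Wan–Yao [16] and Cheng–Soffer–Wu–Yao [1].

The closest earlier work is that of Huang and Yao [12]. They proved that $W_\pm$ are bounded on $\ell^p$, $1<p<\infty$, if $H$ has no eigenvalue in $(0,16)$ and $|V(n)|\lesssim\langle n\rangle^{-\beta}$. They require $\beta>17$, $19$ or $27$, according as $0$ is regular, a first kind resonance or a second kind resonance. These exponents come from resolvent expansions at the thresholds $0$ and $16$. In this paper we find the optimal exponent and remove the spectral hypothesis.

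### 1.2. Main results

Operator norms on $\ell^p$ are computed on finitely supported sequences.

**Theorem 1.1.** *Let $V\in\ell^1_3$ be real. Then $W_\pm$ and $W_\pm^*$ are bounded from $\ell^1$ to $\ell^{1,\infty}$, and on $\ell^p$ for all $1<p<\infty$.*

**Theorem 1.2.** *There is a real $V$ with $|V(n)|\lesssim\langle n\rangle^{-4}$ such that $W_\pm$ are unbounded on $\ell^p$ for every $p\in[1,\infty]\setminus\{2\}$.*

Thus, for any fixed $p\in(1,\infty)\setminus\{2\}$, boundedness holds for all real $V=O(\langle n\rangle^{-\beta})$ **if and only if $\beta>4$**. Likewise, it holds for all real $V\in\ell^1_s$ **if and only if $s\ge3$**.

**Definition 1.3.** We call $V$ *transparent at the thresholds* if, for $j=0,1$, there are solutions of $Hu_j=0$ and $H\tilde u_j=16\tilde u_j$ with
$$n^{-j}u_j(n)\to1,\qquad(-1)^nn^{-j}\tilde u_j(n)\to1\qquad(|n|\to\infty).$$

**Theorem 1.4.** *Let $V\in\ell^1_3$ be real.*

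(i) *If $W_+$ or $W_-$ is bounded on $\ell^1$ or on $\ell^\infty$, then $V$ is transparent at the thresholds.*

(ii) *If $V$ is transparent at the thresholds and $V\in\ell^1_{3+\delta}$ for some $\delta>0$, then $W_\pm$ are bounded on both $\ell^1$ and $\ell^\infty$.*

**Remark 1.5.**

1. Embedded eigenvalues occur even for finitely supported potentials. Given $\lambda\in(0,16)$, choose $\kappa>0$ with $(2\cosh\kappa-2)^2=\lambda$ and put $\phi=e^{-\kappa|n|}$. Then $V=\lambda-\Delta^2\phi/\phi$ is supported in $\{-1,0,1\}$, and $H\phi=\lambda\phi$.
2. In [12], endpoint unboundedness is proved when both thresholds are regular and $\beta>15$. It is also proved for finitely supported $V$, in most cases under conditions on the coefficients of the resolvent expansions. Theorem 1.4 gives a necessary and sufficient condition for every $\beta>4$. Its second order counterpart on the line is due to Weder [18] and Huang–Yao [14]. We do not claim (ii) for $\delta=0$. Nonzero transparent potentials exist (Example 6.1).
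3. Hoshiya and Taira [11] proved unboundedness for all $p\neq2$ for $-\partial_x^2+V$ with attractive potentials that decay more slowly than the scaling-critical rate. The potential in Theorem 1.2 obeys the scaling-critical bound, and the mechanism is different.

### 1.3. The outline of the proof

We estimate the generalized eigenfunctions directly, without expanding the resolvent. The main step is an a priori bound, proved by compactness (Proposition 3.1). At low frequency $\theta$, on the length scale $1/\theta$, the potential turns into a scale-invariant self-adjoint matching condition for $d^4/dx^4$ at the origin. No such condition admits a decaying solution at positive energy, so one argument covers all resonance types. The eigenfunctions then satisfy Mikhlin-type estimates, which give Theorem 1.1.

For second order operators, the link between resonances and scale-invariant point interactions is known; see Golovaty–Hryniv [10]. Threshold behaviour under the corresponding first moment condition was obtained by Klaus [15] and Egorova–Kopylova–Teschl [6], using Jost solutions.

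For Theorem 1.2 we show that a potential bounded by $Kn^{-4}$, with $K$ an absolute constant, can approximately prescribe the reflection coefficient along an arbitrarily long arithmetic progression of frequencies. The multiplier norm of this coefficient is then large, and it is a lower bound for the norm of $W_+$.

### 1.4. Organization of the paper

Section 2 studies the difference equation, and Section 3 estimates the eigenfunctions. Theorems 1.1, 1.2 and 1.4 are proved in Sections 4, 5 and 6. Section 7 gives decay estimates, and Appendix A contains a multiplier lemma. Since $W_-f=\overline{W_+\bar f}$, we treat only $W_+$.

## 2. Preliminaries

In Sections 2–4 we assume $V\in\ell^1_3$, and constants may depend on $V$. Put
$$e_\xi(n)=e^{in\xi},\qquad \hat f(\xi)=\sum_n f(n)e^{-in\xi},\qquad\nabla f(n)=f(n+1)-f(n).$$
In a formula involving $n$, the sign $\pm$ means $+$ for $n\ge0$ and $-$ for $n<0$. The same convention applies to a real variable $x$.

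Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let $\chi_\varepsilon(n)=\chi(\varepsilon n)$. The discrete Leibniz rule gives
$$|[\Delta^2,\chi_\varepsilon]u(n)|\lesssim\sum_{j=0}^3\varepsilon^{4-j}\max_{|l-n|\le2}|\nabla^ju(l)|.\tag{2.1}$$
For small $\varepsilon$ the left side is supported where $|n|\simeq1/\varepsilon$.

### 2.1. Bounded solutions

For $0<\theta<\pi$ set
$$h=\sin\theta,\qquad\mu=2\sin(\theta/2)=2\sinh(\kappa/2),\qquad\omega=\mu^4.$$
Then $\kappa\simeq\theta$ and $\omega'=4\mu^2h\simeq\theta^2h$. The operator $(\Delta^2-\omega-i0)^{-1}$ is convolution with
$$G_\theta(n)=\alpha e^{i\theta|n|}-\gamma e^{-\kappa|n|},\qquad\alpha=\frac i{\omega'},\qquad\gamma=\frac1{4\mu^2\sinh\kappa};$$
see [12, Lemma 2.1].

Call $w$ *admissible at $\theta$* if $w\in\ell^\infty$ and $f:=(H-\omega)w\in\ell^1$. Put $g=f-Vw$. Then $w-G_\theta*g$ is a bounded free solution, so it equals $a_-e_\theta+a_+e_{-\theta}$ for some constants $a_\pm$. Hence $w=w^\infty+r$, where
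$$w^\infty(n)=a_\pm e^{-i\theta|n|}+A_\pm e^{i\theta|n|},\qquad A_\pm=a_\mp+\alpha\hat g(\pm\theta),\tag{2.2}$$
$$r(n)=2i\alpha\sum_{\pm k>|n|}\sin(\theta|k-n|)g(k)-\gamma\sum_ke^{-\kappa|n-k|}g(k).\tag{2.3}$$
We call $a_\pm$ the *incoming* and $A_\pm$ the *outgoing* amplitudes. Since $r\to0$ at infinity, they are determined by the asymptotics of $w$ and are bounded by $\|w\|_\infty$.

**Lemma 2.1.** *Every admissible $w$ satisfies*
$$|A_+|^2+|A_-|^2=|a_+|^2+|a_-|^2+\frac2{\omega'}\operatorname{Im}\sum_n w(n)\overline{f(n)}.\tag{2.4}$$
*If $\theta\ge\theta_0>0$, then, with constants depending on $\theta_0$,*
$$|r(n)|\lesssim\frac{\|f\|_1}{\omega'}+\sum_{|k|>|n|}|k||Vw|(k)+\sum_ke^{-c|n-k|}|Vw|(k).\tag{2.5}$$
*If $\theta\le1$ and $B_\pm=-\gamma\sum_{|k|\le1/\theta}e^{\pm\kappa k}g(k)$, then*
$$|r(n)-B_\pm e^{-\kappa|n|}|\lesssim\theta^{-3}\Big(\|f\|_1+\sum_{|k|>1/\theta}|Vw|(k)\Big)+\sum_{|k|>|n|}|k|^3|Vw|(k).\tag{2.6}$$

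*Proof.* Since $V$ is real,
$$\operatorname{Im}\sum w\bar f=\operatorname{Im}\sum w\bar g=\sum_\pm\Big(\operatorname{Im}\big(a_\mp\overline{\hat g(\pm\theta)}\big)+\frac{|\hat g(\pm\theta)|^2}{2\omega'}\Big).$$
By (2.2), this is (2.4). Estimate (2.5) follows from (2.3), because $\gamma\le|\alpha|$ and $|\alpha\sin j\theta|\le j/(4\mu^2)$ for integers $j\ge0$.

For (2.6), each term of (2.3) with $|k|>1/\theta$ is $O(\theta^{-3}|g(k)|)$. For $|k|\le1/\theta$, the coefficient of $g(k)$ is $-\gamma e^{\pm\kappa k}e^{-\kappa|n|}$, plus, when $\pm k>|n|$, the number
$$\frac1{2\mu^2}\Big(\frac{\sinh j\kappa}{\sinh\kappa}-\frac{\sin j\theta}{\sin\theta}\Big),\qquad j=|k-n|\le|k|.$$
Both quotients equal $j(1+O(j^2\theta^2))$, so this number is $O(|k|^3)$. ∎

### 2.2. Zero energy solutions

Let $F_k$ be the space of solutions of $Hu=0$ with $u=O(\langle n\rangle^k)$, for $0\le k\le3$. Put $F_{-1}=\{0\}$.

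**Lemma 2.2.** *We have $\dim F_3=4$ and $\dim F_k\le k+1$. For $u\in F_k$ there are constants $c_\pm$ with*
$$\nabla^j(u-c_\pm n^k)=o(|n|^{k-j})\qquad(n\to\pm\infty,\ 0\le j\le3).\tag{2.7}$$
*The map $u\mapsto(c_+,c_-)$ on $F_k$ has kernel $F_{k-1}$. If $V\in\ell^1_{3+\delta}$ with $0<\delta<1$, the error in (2.7) is $O(|n|^{k-j-\delta})$.*

*Proof.* On $n\ge N$, the operators $I_\infty g(n)=-\sum_{l\ge n}g(l)$ and $I_Ng(n)=\sum_{N\le l<n}g(l)$ are right inverses of $\nabla$. Consider the equation
$$u=n^k-I_N^kI_\infty^{4-k}\big[(Vu)(\cdot+2)\big].$$
Put $\epsilon(n)=\sum_{l\ge n}l^3|V(l)|$. If $|u(n)|\le n^k$, then
$$\big|I_\infty^{4-j}[(Vu)(\cdot+2)](n)\big|\lesssim n^{k-j}\epsilon(n)\qquad(k\le j\le3).$$
So for large $N$ the equation is solved by contraction in the norm $\sup n^{-k}|u(n)|$. The same bound gives (2.7) at $+\infty$, with $c_+=1$, for $j\geq k$. Summation gives it for $j<k$. If $\epsilon(n)\lesssim n^{-\delta}$, we obtain the improved error.

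The four sequences obtained for $k=0,1,2,3$ extend uniquely to solutions on $\mathbb Z$. They have different growth rates, so they form a basis of all solutions. There is a similar basis at $-\infty$, and all the assertions follow by expanding in the two bases. ∎

Let $L_k\subset\mathbb C^2$ be the image of $F_k$ under $u\mapsto(c_+,c_-)$. These spaces are invariant under complex conjugation, and $\sum_k\dim L_k=4$. Let $\perp$ denote orthogonality for the bilinear form
$$Q(c,d)=c_+d_+-c_-d_-,$$
and put $\mathbf e=(1,1)$.

**Lemma 2.3.** (i) *$L_{3-k}=L_k^\perp$ for $0\le k\le3$.*

(ii) *Along a sequence $\varepsilon\to0$, let $w_\varepsilon$ be uniformly bounded on $|n|\le3/\varepsilon$, and suppose that*
$$\|(H-\lambda_\varepsilon)w_\varepsilon\|_1=o(\varepsilon^3),\qquad\varepsilon^{-4}\lambda_\varepsilon\to E,\qquad w_\varepsilon(\lfloor x/\varepsilon\rfloor)\to\Phi(x)\quad(x\ne0),$$
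*where $\Phi''''=E\Phi$ on each half-line. Then $v_j:=(\Phi^{(j)}(0+),\Phi^{(j)}(0-))$ belongs to $L_j$ for $0\le j\le3$.*

*Proof.* Assume the hypotheses of (ii). Take $u\in F_k$ with limits $c=(c_+,c_-)$, and put $\phi_\varepsilon=\varepsilon^k\chi_\varepsilon u$ and $\Theta(x)=c_\pm x^k\chi(x)$. The $\phi_\varepsilon$ are uniformly bounded, and $H\phi_\varepsilon=\varepsilon^k[\Delta^2,\chi_\varepsilon]u$. By (2.1), (2.7) and Taylor's formula,
$$\varepsilon^{-4}H\phi_\varepsilon(n)=\Theta''''(\varepsilon n)+o(1)$$
uniformly in $n$. Here $\Theta''''$ is computed on each half-line and vanishes near $0$. Bounded convergence gives
$$0=\lim\varepsilon^{-3}\sum\phi_\varepsilon(H-\lambda_\varepsilon)w_\varepsilon=\lim\varepsilon^{-3}\sum w_\varepsilon(H-\lambda_\varepsilon)\phi_\varepsilon=\int\Phi\,(\Theta''''-E\Theta)\,dx.$$
Integrating by parts on both half-lines, we get $Q(c,v_{3-k})=0$. Thus $v_{3-k}\in L_k^\perp$.

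Apply this with $\lambda_\varepsilon=0$ and $w_\varepsilon=\varepsilon^{3-k}\tilde u$, where $\tilde u\in F_{3-k}$. It gives $L_{3-k}\subset L_k^\perp$. Since the four dimensions add up to $4$, equality holds. This proves (i), and then (ii). ∎

**Lemma 2.4.** *Let $w_\nu$ be admissible at $\theta_\nu\to0$, with $\sup_\nu\|w_\nu\|_\infty<\infty$ and $\|f_\nu\|_1=o(\theta_\nu^3)$. Suppose that $a_+,A_-\to0$ and $a_-,A_+\to c\in\mathbb C$. Then $B_\pm\to0$, and $c\,\mathbf e\in L_j$ for $0\le j\le3$.*

*Proof.* By (2.6) at $n=0$ and $n=-1$, the $B_\pm$ are bounded. Take any subsequence along which $B_\pm\to b_\pm$. Since $\theta^{-3}\sum_{|k|>1/\theta}|V(k)|\to0$, (2.6) shows that Lemma 2.3(ii) applies with $\varepsilon=\theta_\nu$ and $\Phi(x)=ce^{ix}+b_\pm e^{-|x|}$. Therefore
$$v_j=i^jc\,\mathbf e+\big((-1)^jb_+,\,b_-\big)\in L_j.$$
By Lemma 2.3(i), and because $Q(\mathbf e,\mathbf e)=0$ and the mixed terms cancel,
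$$0=Q(v_0,\bar v_3)+Q(v_2,\bar v_1)=-2\big(|b_+|^2+|b_-|^2\big).$$
Both assertions follow. ∎

## 3. Estimates for the generalized eigenfunctions

### 3.1. An a priori estimate

For $\theta_*\in[0,\pi]$, let $P_*$ be the orthogonal projection onto the space of rapidly decreasing solutions of $H\phi=\omega(\theta_*)\phi$. This space is finite-dimensional, so $P_*$ acts on all sequences of polynomial growth. It annihilates every bounded solution at an energy different from $\omega(\theta_*)$.

**Proposition 3.1.** *Each $\theta_*\in[0,\pi]$ has a neighbourhood $I_*$ such that*
$$\|w\|_\infty\lesssim|a_+|+|a_-|+\frac{\|f\|_1}{\omega'(\theta)}+\|P_*w\|_2\tag{3.1}$$
*for all $\theta\in I_*\cap(0,\pi)$ and all $w$ admissible at $\theta$.*

*Proof.* Otherwise there are $\theta_\nu\to\theta_*$ and $w_\nu$ with $\|w_\nu\|_\infty=1$ for which the right side tends to $0$. By (2.4), the outgoing amplitudes tend to $0$. Hence $\|w_\nu-r_\nu\|_\infty\to0$.

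*Case $\theta_*>0$.* Pass to a subsequence that converges pointwise, say to $w$. By (2.5), $|w_\nu(n)|\le o(1)+C\langle n\rangle^{-2}$, so the convergence is uniform. Thus $\|w\|_\infty=1$, $Hw=\omega(\theta_*)w$ and $P_*w=0$. Moreover,
$$|w(n)|\lesssim\sum_{|k|>|n|}|k||Vw|(k)+\sum_ke^{-c|n-k|}|Vw|(k).$$
This inequality improves any bound $w=O(\langle n\rangle^{-s})$, $s\geq 0$, to $w=O(\langle n\rangle^{-s-2})$. So $w$ is rapidly decreasing, and $w=P_*w=0$, a contradiction.

*Case $\theta_*=0$.* Lemma 2.4 with $c=0$ gives $B_\pm\to0$. By (2.6), there are $\epsilon_\nu\to0$ with
$$|w_\nu(n)|\le\epsilon_\nu+C\sum_{|k|>|n|}|k|^3|V(k)||w_\nu(k)|\qquad(n\in\mathbb Z).$$
Gronwall's inequality gives $\|w_\nu\|_\infty\le\epsilon_\nu\exp\big(C\sum|k|^3|V(k)|\big)\to0$, again a contradiction. ∎

### 3.2. The stationary representation

For $0<|\xi|<\pi$ put $\theta=|\xi|$, and let $\partial=\partial_\theta$ with the sign of $\xi$ fixed. Define
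$$T[\sigma]f(n)=\frac1{2\pi}\int_{-\pi}^\pi\sigma(n,\xi)\hat f(\xi)\,d\xi.$$

**Proposition 3.2.** *We have $W_+=T[\psi]$, where $\psi(\cdot,\xi)$ is a bounded solution of $\psi=e_\xi-G_\theta*(V\psi)$. Its outgoing amplitudes $A_\pm(\xi)$ and its remainder $r(n,\xi)$ are locally Lipschitz on $0<|\xi|<\pi$, and*
$$|A_\pm|+h|\partial A_\pm|\lesssim1,\qquad|r(n,\xi)|+h|\partial r(n,\xi)|\lesssim\langle hn\rangle^{-2}.\tag{3.2}$$

*Proof.* Cover $[0,\pi]$ by finitely many of the neighbourhoods $I_*$, and let $\mathcal E$ be the finite set of their centres $\theta_*$. In Steps 1–4 we assume $\theta\notin\mathcal E$.

*Step 1: construction.* Write $V=Uv^2$ with $v=|V|^{1/2}$ and $U(n)\in\{1,-1\}$. Put $M(z)=U+v(\Delta^2-z)^{-1}v$. By dominated convergence, $M(z)-U$ extends continuously in Hilbert–Schmidt norm to $z=\omega+i0$. The boundary value $M_\theta$ is $C^1$ in $\theta$, since $V\in\ell^1_2$.

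Suppose $M_\theta\phi=0$. Then $w=-G_\theta*(v\phi)$ satisfies $vw=U\phi$. It is a bounded solution of $Hw=\omega w$ with $a_\pm=0$, so it vanishes by (3.1). By the Fredholm alternative, $M_\theta$ is invertible. Set
$$\psi=e_\xi-G_\theta*(vM_\theta^{-1}ve_\xi).$$
Then $V\psi=vM_\theta^{-1}ve_\xi$ is $C^1$ in $\theta$ with values in $\ell^1$. By (3.1), $\|\psi\|_\infty\lesssim1$ uniformly in $\xi$. Hence $A_\pm$ and $r$ are uniformly bounded.

Let $\hat f$ be smooth and supported away from $0$, $\pi$ and $\pm\mathcal E$. The Abel limit in the definition of $W_+$ is
$$W_+f=f-\lim_{\epsilon\downarrow0}\frac1{2\pi}\int(H-\omega-i\epsilon)^{-1}Ve_\xi\,\hat f(\xi)\,d\xi.$$
Since $(H-z)^{-1}vU=(\Delta^2-z)^{-1}vM(z)^{-1}$, this equals $T[\psi]f$ at every $n$. By density and the boundedness of $\psi$, the same holds for all $f\in\ell^2$.

*Step 2: decay of $r$.* Let $R=\lceil1/h\rceil$. It remains to consider $|n|\ge R$. In (2.3) we have $g=-V\psi$, and we use only the bound $|g(k)|\lesssim\langle hk\rangle|V(k)|$. The first term of (2.3) is at most
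$$Ch^{-3}\sum_{|k|>|n|}h|k||V(k)|\lesssim\langle hn\rangle^{-2}.$$
For $\theta\ge1$ the second term is $O(\langle n\rangle^{-2})$. For $\theta<1$, its part with $|k|>R$ is at most
$$C\sum_{|k|>R}e^{-ch|n-k|}\langle hk\rangle^{-2}|k|^3|V(k)|\lesssim\langle hn\rangle^{-2}.$$
Its part with $|k|\le R$ has the form $b_\pm e^{-\kappa|n|}$. At $n=\pm R$ both $r$ and the other parts are bounded, so $b_\pm=O(1)$. Thus $|r|\lesssim\langle hn\rangle^{-2}$, and in particular $\|r\|_1\lesssim1/h$.

*Step 3: the derivative of $\psi$.* Put
$$y(n)=i|n|\big(A_\pm e^{i\theta|n|}-a_\pm e^{-i\theta|n|}\big),\qquad\zeta=\chi_{\theta/10},\qquad w=\partial\psi-(1-\zeta)y.$$
Differentiating (2.3) shows that $\partial r\to0$ as $|n|\to\infty$, for fixed $\theta$. Hence $w=(\partial A_\pm)e^{i\theta|n|}+o(1)$. So $w$ is bounded and has no incoming part.

We have $(H-\omega)\partial\psi=\omega'\psi$, and $(\Delta^2-\omega)y=\omega'\psi^\infty$ for $|n|\ge3$. Therefore
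$$(H-\omega)w=\omega'(r+\zeta\psi^\infty)+[\Delta^2,\zeta]y-(1-\zeta)Vy.$$
Each of the three terms has $\ell^1$ norm $O(\theta^2)$:

- for the first, use Step 2 and $\omega'\simeq\theta^2h$;
- for the second, use (2.1) and $\nabla^jy=O(\theta^{j-1})$ on its support;
- for the third, use $\sum_{|n|>1/\theta}|n||V(n)|\lesssim\theta^2$.

Also $P_*\psi=0$, so $P_*\partial\psi=0$ and $\|P_*w\|_2\lesssim1$. Now (3.1) gives $\|w\|_\infty\lesssim1/h$. Hence
$$|\partial A_\pm|\lesssim1/h,\qquad|\partial\psi(n,\xi)|\lesssim|n|+1/h.\tag{3.3}$$

*Step 4: the derivative of $r$.* By (3.3), $h|\partial r|\lesssim1$ for $|n|\le R$, and $h|\partial g(k)|\lesssim\langle hk\rangle|V(k)|$. Apply $h\partial$ to (2.3), keeping the integer $R$ fixed.

When it falls on $\alpha$ or $\gamma$, it costs a bounded factor. On the sine it costs $h|k|$, which Step 2 allows because $|g|\lesssim|V|$. On the exponential it costs $h|n-k|$, which the exponential absorbs. Evaluation at $n=\pm R$ gives $h|\partial b_\pm|\lesssim1$. So the estimates of Step 2 hold for $h\partial r$ as well.

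*Step 5: the exceptional points.* Let $\theta_*\in\mathcal E\cap(0,\pi)$. By (3.3), $\psi$ has one-sided pointwise limits at $\theta_*$. Both limits are bounded, solve $\psi=e_\xi-G_{\theta_*}*(V\psi)$, and satisfy $P_*\psi=0$. They coincide, by (3.1) at $\theta=\theta_*$. Thus $\psi$, $A_\pm$ and $r$ extend across $\mathcal E$ as locally Lipschitz functions. ∎

## 4. The $\ell^p$-boundedness

Let $T_m$ be the Fourier multiplier with symbol $m$ and convolution kernel $\check m$. For $m$ locally Lipschitz on $0<|\xi|<\pi$, put
$$\|m\|_{\mathcal M}=\|m\|_\infty+\|hm'\|_\infty.$$
By Lemma A.1, $\|T_m\|_{\ell^1\to\ell^{1,\infty}}\lesssim\|m\|_{\mathcal M}$.

*Proof of Theorem 1.1.* Write $W_+=T[\psi^\infty]+T[r]$. For $n\ge0$ we have $\psi^\infty=m_1(\xi)e^{in\xi}+m_2(\xi)e^{-in\xi}$, where
$$(m_1,m_2)=\begin{cases}(A_+(\xi),\,0),&0<\xi<\pi,\\(1,\,A_+(\xi)),&-\pi<\xi<0.\end{cases}\tag{4.1}$$
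Thus $T[\psi^\infty]f(n)=T_{m_1}f(n)+T_{m_2}f(-n)$ for $n\ge0$, and there is a similar formula for $n<0$. By (3.2), all these symbols have finite $\mathcal M$-norm. So $T[\psi^\infty]$ and its adjoint are of weak type $(1,1)$.

Next, (3.2) gives $\int|r(n,\xi)|\,d\xi\lesssim\langle n\rangle^{-1}$. Hence $|T[r]f(n)|\lesssim\langle n\rangle^{-1}\|f\|_1$, and $T[r]$ is of weak type $(1,1)$. For its adjoint,
$$T[r]^*f=T_m\delta_0,\qquad m(\xi)=\sum_n\overline{r(n,\xi)}f(n),$$
and $\|m\|_{\mathcal M}\lesssim\|f\|_1$ by (3.2). So $T[r]^*$ is of weak type $(1,1)$ too.

Marcinkiewicz interpolation with the $\ell^2$ bound shows that $W_+$ and $W_+^*$ are bounded on $\ell^p$ for $1<p\le2$. Duality gives the remaining exponents. ∎

Both unboundedness results rest on the following lower bound.

**Lemma 4.1.** *For $j=1,2$ and $1\le p\le\infty$, we have $\|T_{m_j}\|_{p\to p}\le\|W_+\|_{p\to p}$.*

*Proof.* The kernel of $W_+$ is $W(n,l)=\frac1{2\pi}\int\psi(n,\xi)e^{-il\xi}\,d\xi$. By (3.2) and the Riemann–Lebesgue lemma,
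$$W(N+n,N+l)\to\check m_1(n-l),\qquad W(N-n,l-N)\to\check m_2(n-l)\qquad(N\to\infty).$$
Translations and reflections are isometries of $\ell^p$, so Fatou's lemma gives the claim. ∎

## 5. Counterexample at the critical decay

### 5.1. A control problem on an interval

Let $\mathcal Q$ be the set of real, bounded, piecewise continuous functions $q$ on $[0,1]$ with $|q(x)|\le Kx^{-4}$. The absolute constant $K\geq1$ is fixed in the next proof. Write $Jy=(y,y',y'',y''')$, and let $y(\cdot\,;E,q)$ solve
$$y''''+qy=Ey,\qquad Jy(0)=(0,0,0,1).$$
Square brackets denote points of the projective space $\mathbb{RP}^3$.

**Lemma 5.1.** *For any distinct $E_1,\dots,E_N\in[0,1]$, the tuples $\big([Jy(1;E_j,q)]\big)_{j=1}^N$ with $q\in\mathcal Q$ are dense in $(\mathbb{RP}^3)^N$.*

*Proof.* Fix $q\in\mathcal Q$, an index $j$, and a real polynomial $P$ of degree at most $3$ with $P(0)=1$. We shall change $q$ on $[0,\varepsilon]$ only, obtaining $q_\varepsilon\in\mathcal Q$ such that, as $\varepsilon\to0$,
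$$[Jy(\varepsilon;E_j,q_\varepsilon)]\to[JP(0)],\qquad[Jy(\varepsilon;E_i,q_\varepsilon)]\to[(0,0,0,1)]\quad(i\ne j).\tag{5.1}$$
This suffices. Indeed, the transfer matrices of $q$ over $[\varepsilon,1]$ tend to those over $[0,1]$, and the points $[JP(0)]$ are dense. So we can move the $j$-th entry close to any target while changing the other entries arbitrarily little. We then treat the entries one at a time.

Fix a smooth $\varphi>0$ on $(0,\infty)$ with $\varphi(t)=t^3$ for $t\le\frac12$ and $\varphi(t)=1/t$ for $t\ge1$. Put $\eta=\varepsilon^3$ and
$$u(x)=\chi(2x/\varepsilon)\,\frac\varepsilon\eta\,\varphi(x/\eta)+\big(1-\chi(2x/\varepsilon)\big)P(x),\qquad0<x\le\varepsilon.$$
Then $u$ is a multiple of $x^3$ on $(0,\eta/2]$, equals $\varepsilon/x$ on $[\eta,\varepsilon/2]$, and equals $P$ near $\varepsilon$. Since $P(\varepsilon\,\cdot)\to1$ in $C^4[0,1]$, scaling shows that for small $\varepsilon$
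$$0<u\lesssim\frac{\varepsilon}{x+\eta},\qquad|u''''/u|\le(K-1)(x+\eta)^{-4},$$
with $K$ depending only on $\varphi$ and $\chi$. Define $q_\varepsilon=E_j-u''''/u$ on $[0,\varepsilon]$. Then $q_\varepsilon\in\mathcal Q$, and $u$ is a multiple of $y(\cdot\,;E_j,q_\varepsilon)$. This gives the first limit in (5.1).

Now let $e=E_i-E_j\ne0$, and let $y$ be the solution at energy $E_i$ with $Jy(0)=Ju(0)$. Then
$$y(x)=u(x)+e\int_0^x\Gamma(x,s)y(s)\,ds,$$
where $\Gamma$ is the Cauchy kernel of $d^4/dx^4-u''''/u$. We claim that
$$|\partial_x^k\Gamma(x,s)|\lesssim(x+\eta)^{4-k}(s+\eta)^{-1}\qquad(0\le s\le x\le\varepsilon,\ 0\le k\le3).\tag{5.2}$$

To see this, measure Cauchy data at $x$ by $\sum_k(x+\eta)^k|y^{(k)}(x)|$. The data of $\Gamma(\cdot,s)$ at $s$ have size $(s+\eta)^3$. Propagation within $[0,\eta]$ or $[\varepsilon/2,\varepsilon]$ costs a bounded factor, by scaling and Gronwall's inequality. On $[\eta,\varepsilon/2]$ the equation is $y''''=24x^{-4}y$, whose indicial roots are $4$, $-1$ and $(3\pm i\sqrt{15})/2$. Propagation from $s$ to $x$ there costs $O((x/s)^4)$. This proves (5.2).

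Let $D=\sup(x+\eta)^{-4}|y-u|$. By (5.2), $D\lesssim\varepsilon/\eta+\varepsilon^4D$, so $D\lesssim\varepsilon^{-2}$. Using (5.2) again,
$$|(y-u)^{(k)}(x)|\lesssim\varepsilon^{-2}(x+\eta)^{4-k}.$$
In particular $y(\varepsilon)$, $y'(\varepsilon)$ and $y''(\varepsilon)$ stay bounded. On the other hand,
$$(uy'''-u'y''+u''y'-u'''y)(\varepsilon)=e\int_0^\varepsilon uy\,dx=e\int_0^\varepsilon u^2\,dx+O(\varepsilon^3),$$
and $\int_0^\varepsilon u^2\gtrsim\varepsilon^2/\eta=1/\varepsilon$. Since $Ju(\varepsilon)=JP(\varepsilon)$ is bounded, $|y'''(\varepsilon)|\to\infty$. This is the second limit in (5.1). ∎

### 5.2. Prescribing the reflection coefficient

**Lemma 5.2.** *Let $V_0$ be real and supported in $[-n_0,n_0]$, and let $\sigma_1,\dots,\sigma_N\in\{1,-1\}$. There are a finitely supported real $V$ and a rational $d\in(0,1/N)$ such that $V=V_0$ for $n\le n_0$, $|V(n)|\le Kn^{-4}$ for $n>n_0$, and the symbol $m_2$ in (4.1) satisfies*
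$$|m_2(-jd)-\sigma_j|<\tfrac12\qquad(1\le j\le N).$$

*Proof.* Let $u$ solve $(\Delta^2+V_0)u=0$ with $u=1$ near $-\infty$. Near $+\infty$ it is a nonzero polynomial, and $\nabla^3u$ is a constant $c$. We may assume $c\ne0$. Indeed, if $c=0$, choose $n_1>n_0$ with $u(n_1)\ne0$, set $V_0(n_1)=n_1^{-4}$, and replace $n_0$ by $n_1$.

*Step 1: the limiting problem.* Put $\xi_j=j/N$ and $E_j=\xi_j^4$. Let $Y_j(x)=\cos\xi_jx$ if $\sigma_j=1$, and $Y_j(x)=\sin\xi_jx$ if $\sigma_j=-1$. The functions $Y_je^{-\xi_jx}$ are linearly independent. So there are real $b_1,\dots,b_N\in C[1,2]$ with
$$\int_1^2b_iY_je^{-\xi_jx}\,dx=\delta_{ij}.$$
Extend the $b_i$ by zero. Let $\tau$ range over a closed ball about $0$ in $\mathbb R^N$, so small that $b_\tau=\sum\tau_ib_i$ satisfies $|b_\tau|\le1/16$.

For $x>2$, the solution of $y''''+b_\tau y=E_jy$ with $Jy(1)=JY_j(1)$ has the form
$$g_j(\tau)e^{\xi_jx}+\operatorname{Re}\big(z_j(\tau)e^{i\xi_jx}\big)+\tilde g_j(\tau)e^{-\xi_jx}.$$
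Here $g_j(0)=0$, $|z_j(0)|=1$ and $z_j(0)/\overline{z_j(0)}=\sigma_j$. Variation of constants gives $\partial_{\tau_i}g_j(0)=-\delta_{ij}/(4\xi_j^3)$. Thus $\tau=0$ is a nondegenerate zero of $(g_1,\dots,g_N)$.

*Step 2: discretization.* By Lemma 5.1, choose $q_\nu\in\mathcal Q$ and real $s_{j,\nu}$ with $s_{j,\nu}Jy(1;E_j,q_\nu)\to JY_j(1)$. Let $q_{\nu,\tau}$ equal $q_\nu$ on $[0,1]$ and $b_\tau$ on $(1,\infty)$. For small rational $\varepsilon>0$ define
$$V(n)=V_0(n)\quad(n\le n_0),\qquad V(n)=\varepsilon^4q_{\nu,\tau}(\varepsilon n)\quad(n>n_0).$$
This potential obeys the required bound. Let $w_j$ be the solution at frequency $\theta=\varepsilon\xi_j$ that equals $e^{\kappa n}$ near $-\infty$. As $\varepsilon\to0$ we have $w_j\to u$ pointwise. So the vector
$$Z(n)=c^{-1}\big(\varepsilon^{3-k}\nabla^kw_j(n)\big)_{k=0}^3$$
tends to $(0,0,0,1)$ at $n=n_0$. For $n\ge n_0$ it satisfies
$$\nabla Z_k=\varepsilon Z_{k+1}\quad(k\le2),\qquad\nabla Z_3(n)=\varepsilon\big(E_j+O(\varepsilon^2)-q_{\nu,\tau}(\varepsilon(n+2))\big)Z_0(n+2).$$
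Since $Z_0(n+2)=Z_0(n)+O(\varepsilon|Z(n)|)$, this is an Euler scheme for $y''''+q_{\nu,\tau}y=E_jy$. For fixed $\nu$, therefore, $Z(\lfloor3/\varepsilon\rfloor)\to Jy(3;E_j,q_{\nu,\tau})$ uniformly in $\tau$.

For $n>2/\varepsilon$ write
$$s_{j,\nu}c^{-1}\varepsilon^3w_j(n)=g_j^\nu(\tau)e^{\kappa n}+\operatorname{Re}\big(z_j^\nu(\tau)e^{in\theta}\big)+\tilde g_j^\nu(\tau)e^{-\kappa n}.$$
If $\varepsilon=\varepsilon_\nu\to0$ fast enough, then $g_j^\nu\to g_j$ and $z_j^\nu\to z_j$ uniformly in $\tau$.

*Step 3: removing the growing terms.* The $g^\nu_j$ are continuous in $\tau$. By the Brouwer degree, there are $\tau_\nu\to0$ such that $g_j^\nu(\tau_\nu)=0$ for all $j$ and all large $\nu$. With this choice $w_j$ is bounded and tends to $0$ at $-\infty$. Hence a multiple of $w_j$ has amplitudes
$$a_-=0,\qquad a_+=1,\qquad A_+=z_j^\nu(\tau_\nu)\big/\overline{z_j^\nu(\tau_\nu)}.$$
Its difference from $\psi(\cdot,-\varepsilon\xi_j)$ has no incoming part, and so no outgoing part by (2.4). Thus $m_2(-\varepsilon\xi_j)=A_+\to\sigma_j$. Take $d=\varepsilon_\nu/N$ with $\nu$ large. ∎

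### 5.3. Proof of Theorem 1.2

Let $1<p<2$. By Khinchin's inequality there are signs $\sigma_j$ with $\|\sum_{j\le N}\sigma_je^{ijx}\|_{L^{p'}(\mathbb T)}\lesssim N^{1/2}$. Also $\|\sum_{j\le N}e^{ijx}\|_{L^p(\mathbb T)}\lesssim N^{1/p'}$. Take $V$ and $d$ from Lemma 5.2. As in de Leeuw's restriction theorem [5], test $T_{m_2}$ on
$$f_L=1_{[0,L)}\sum_je_{-jd},\qquad g_L=1_{[0,L)}\sum_j\sigma_je_{-jd}.$$
Since $m_2$ is bounded and is continuous at each $-jd$, Plancherel's theorem gives
$$L^{-1}\langle T_{m_2}f_L,g_L\rangle\to\sum_j\sigma_jm_2(-jd)\qquad(L\to\infty).$$
The limit has modulus at least $N/2$. Since $d/\pi$ is irrational, equidistribution gives $\lim L^{-1}\|f_L\|_p\|g_L\|_{p'}\lesssim N^{1/p'+1/2}$. A multiplier has the same norm on $\ell^p$ and on $\ell^{p'}$. So Lemma 4.1 yields
$$\min\big(\|W_+\|_{p\to p},\ \|W_+\|_{p'\to p'}\big)\ge c_pN^{1/p-1/2},\tag{5.3}$$
where $c_p>0$ depends only on $p$.

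Let $X$ be the set of real $V$ with $|V(n)|\le4K\langle n\rangle^{-4}$. It is complete in the $\ell^1$ metric. If $\hat f$ is smooth and supported away from $0$ and $\pi$, then $\|\langle n\rangle^{-4}e^{-it\Delta^2}f\|_2$ is integrable in $t$, by nonstationary phase. By Cook's argument, the limit defining $W_+f$ is then uniform in $V\in X$. So $W_+$ depends strongly continuously on $V\in X$, and the sets
$$X_{p,M}=\{V\in X:\|W_+\|_{p\to p}\le M\}$$
are closed.

For $p\in(1,\infty)\setminus\{2\}$ these sets have empty interior. Indeed, truncate any $V\in X$ to $[-n_0,n_0]$ and apply Lemma 5.2 and (5.3) with $N$ large. This produces a point of $X\setminus X_{p,M}$ within distance $O(n_0^{-3})$ of $V$.

By Baire's theorem, some $V\in X$ lies outside all $X_{p,M}$ with $M\in\mathbb N$ and rational $p\in(1,\infty)\setminus\{2\}$. By interpolation with $\ell^2$, its wave operator is unbounded on $\ell^p$ for every $p\ne2$. ∎

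## 6. Boundedness at the endpoints

We need a fundamental solution of $\Delta^2-16$. It is
$$G_\pi(n):=\lim_{\theta\to\pi}\operatorname{Re}G_\theta(n)=\tfrac1{16}(-1)^n|n|-\gamma(\pi)e^{-\kappa(\pi)|n|}.$$
For $\theta$ near $\pi$, Taylor's formula gives
$$|\operatorname{Re}G_\theta(n)-G_\pi(n)|\lesssim\min\big(\langle n\rangle,h^2\langle n\rangle^3\big)\le h\langle n\rangle^2.\tag{6.1}$$

### 6.1. Proof of Theorem 1.4(i)

By Lemma 4.1, $\check m_1\in\ell^1$, so $m_1$ extends continuously to the circle. By (4.1), $A_+(\theta)\to1$ as $\theta\to0$ and as $\theta\to\pi$. By (2.4), $A_-(\theta)\to0$ in both limits.

At the threshold $0$, Lemma 2.4 with $c=1$ gives $\mathbf e\in L_0\cap L_1$. This provides $u_0$ and $u_1$.

Now let $\theta\to\pi$ and $\psi=\psi(\cdot,\theta)$. By (2.5), $|r|\lesssim\langle n\rangle^{-2}$, while $\psi^\infty\to(-1)^n$ pointwise. So a subsequential limit of $\psi$ provides $\tilde u_0$.

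It remains to find $\tilde u_1$. By (2.2), $\widehat{V\psi}(\pm\theta)=o(h)$ and
$$\psi+\operatorname{Re}G_\theta*(V\psi)=\tfrac12(1+A_+)e_\theta+\tfrac12A_-e_{-\theta}.$$
Hence some combination $y$ of $\psi$ and $\bar\psi$, with bounded coefficients, satisfies
$$y+\operatorname{Re}G_\theta*(Vy)=-\sin n\theta,\qquad\widehat{Vy}(\pm\theta)=o(h).$$
The function $\widehat{Vy}$ is bounded in $C^2$, and the points $\pm\theta$ are symmetric about $\pi$ on the circle. So $\widehat{Vy}(\pi)=o(h)$.

Consider the operator
$$\Lambda:\ell^1_1\to\ell^1_1\oplus\mathbb C,\qquad\Lambda g=\big(g+V(G_\pi*g),\ \hat g(\pi)\big).$$
It is a compact perturbation of $g\mapsto(g,0)$, so its range is closed. By (6.1) and dominated convergence,
$$\Lambda(Vy/h)\to\big((-1)^nnV,\ 0\big).$$
This limit therefore equals $\Lambda g$ for some $g\in\ell^1_1$. Since $\hat g(\pi)=0$, the sequence $G_\pi*g$ is bounded. Put $\tilde u_1=(-1)^nn-G_\pi*g$. Then $V\tilde u_1=g=-(\Delta^2-16)\tilde u_1$, so $\tilde u_1$ is the required solution. ∎

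### 6.2. Proof of Theorem 1.4(ii)

We may assume $\delta<1$. We first show that near each of the points $\xi=0$ and $\xi=\pi$ of the circle,
$$\psi(n,\xi)=e_\xi(n)+z_0(n)+O(h^\delta)\quad\text{uniformly in }n,\qquad|z_0(n)|\lesssim\langle n\rangle^{-\delta}.\tag{6.2}$$
Here $z_0$ depends on the threshold but not on $\xi$.

*The threshold $0$.* By transparency, $\mathbf e\in L_0\cap L_1$. Also $\dim L_0+\dim L_1=\dim F_1\le2$. So $L_0=L_1=\mathbb C\mathbf e$, and Lemma 2.3(i) gives $L_2=L_3=\mathbb C\mathbf e$.

For $0\le j\le3$ choose $u_j\in F_j$ with limits $\mathbf e$, and put
$$z_j=u_j-n^j,\qquad Z=\sum_{j=0}^3\frac{(i\xi)^j}{j!}z_j,\qquad\tilde\psi=e_\xi+\chi_\theta Z.$$
Then
$$(H-\omega)\tilde\psi=V\Big(e_\xi-\chi_\theta\sum_{j=0}^3\frac{(in\xi)^j}{j!}\Big)-\omega\chi_\theta Z+[\Delta^2,\chi_\theta]Z.$$
The first term is $O(|V||n\theta|^{3+\delta})$. By Lemma 2.2 and (2.1), the other two also have $\ell^1$ norm $O(\theta^{3+\delta})$. Since $\psi-\tilde\psi$ has no incoming part and $P_*=0$ at this threshold, (3.1) gives $\|\psi-\tilde\psi\|_\infty\lesssim\theta^\delta$. Finally $\chi_\theta Z=z_0+O(\theta^\delta)$, which proves (6.2).

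*The threshold $16$.* Put $z_j=\tilde u_j-(-1)^nn^j$ for $j=0,1$. Subtracting an eigenfunction if necessary, assume $P_*\tilde u_0=0$. The sequence $\tilde u_j+G_\pi*(V\tilde u_j)$ is a polynomially bounded free solution, so it is $(-1)^n$ times an affine function. From the formula for $G_\pi$ it follows that
$$z_0=O(\langle n\rangle^{-2}),\qquad z_1=(-1)^nc_\pm+O(\langle n\rangle^{-1})$$
for some constants $c_\pm$.

For $\xi=\pi+\eta$ modulo $2\pi$, put $\tilde\psi=e_\xi+z_0+i\eta\chi_{|\eta|}z_1$. Then
$$(H-\omega)\tilde\psi=(-1)^nV\big(e^{in\eta}-1-in\eta\chi_{|\eta|}\big)+(16-\omega)\big(z_0+i\eta\chi_{|\eta|}z_1\big)+i\eta[\Delta^2,\chi_{|\eta|}]z_1.$$
The first two terms have $\ell^1$ norm $O(\eta^2)$. Since $\Delta^2$ has an even kernel, $[\Delta^2,\chi_{|\eta|}](-1)^n=O(\eta^2)$. Hence $[\Delta^2,\chi_{|\eta|}]z_1$ is $O(\eta^2)$, and it is supported on $O(1/|\eta|)$ points. So the third term also has $\ell^1$ norm $O(\eta^2)$.

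Moreover $\|P_*\tilde\psi\|_2\lesssim|\eta|$. Now (3.1) gives $\|\psi-\tilde\psi\|_\infty\lesssim h$, and (6.2) follows.

*Conclusion.* Letting $|n|\to\infty$ in (6.2) gives $A_\pm-a_\mp=O(h^\delta)$. Since $\psi^\infty-e_\xi=(A_\pm-a_\mp)e^{i\theta|n|}$, Lemma A.1(ii) shows that $T[\psi^\infty]$ is bounded on $\ell^1$ and on $\ell^\infty$.

It also follows that $r=z_0+O(h^\delta)$ near each threshold. Combining this with (3.2), we get
$$\sum_n|r(n,\xi)|\lesssim\sum_n\min\big(\langle n\rangle^{-\delta}+h^\delta,\ \langle hn\rangle^{-2}\big)\lesssim h^{\delta/2-1}.$$
This is integrable in $\xi$, so $T[r]$ is bounded on $\ell^1$.

For $\ell^\infty$, we must bound the $\ell^1$ norm of the Fourier coefficients of $r(n,\cdot)$ uniformly in $n$. At each threshold subtract $z_0(n)\chi(2\langle n\rangle\eta)$, where $\eta$ is the signed distance from $\xi$ to that threshold. These two functions obey the required bound.

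What remains has uniformly bounded $\mathcal M$-norm. It is $O(h^\delta)$ for $h\le1/(4\langle n\rangle)$, and $O((h\langle n\rangle)^{-2})$ for larger $h$. Lemma A.1(ii) completes the proof. ∎

**Example 6.1.** Let $x=(13-\sqrt{79})/60$, so that $120x^2-52x+3=0$. Let $V$ be even and supported in $[-4,4]$, with
$$V(1)=9-\frac1x,\qquad V(2)=\frac3{4x}-5,\qquad V(3)=15x-3,\qquad V(4)=1-4x.$$
We shall choose $V(0)$ so that $V$ is transparent.

For any $V(0)$, the even sequence $u_0$ with values $0,x,4x,1,1,\dots$ at $n=0,1,2,\dots$ solves $Hu_0=0$. Let $z(0)=0$, $z(1)=15x-6$, and $z(n)=n-4$ for $n\ge2$. The odd extension of $z+cu_0$ from $n\ge0$ solves the equation at all $n\ne\pm1$. At $n=1$ the equation is affine in $c$ with slope $-2x$, so it can be satisfied too. This gives $u_1$.

At energy $16$, take the sequences $p(n)=(-1)^n$, $p_1(n)=(-1)^nn$ and $s(n)=(3-2\sqrt2)^{n-3}$ on $n\ge3$. Continue them down to $n=-1$ using the equation at $n=4,3,2,1$. These four steps give
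$$\frac{p(0)}{s(0)}=-0.1623\ldots,\qquad\frac{p(-1)-p(1)}{s(-1)-s(1)}=-0.1591\ldots,\qquad\frac{p(-1)+p(1)}{s(-1)+s(1)}=-0.1595\ldots$$
The first two numbers differ, so some $y=p-\tau s$ has $y(-1)=y(1)$ and $y(0)\ne0$. Choose $V(0)$ so that the even extension of $y$ solves the equation at $0$. This gives $\tilde u_0$.

The first and third numbers differ, so some $y\in p_1+\operatorname{span}(p,s)$ has $y(0)=0$ and $y(-1)=-y(1)$. Its odd extension is $\tilde u_1$.

The wave operators of this nonzero potential are therefore bounded on $\ell^p$ for all $1\le p\le\infty$.

## 7. Application

**Corollary 7.1.** *Let $V\in\ell^1_3$ be real and $1<p\le2$. Then, for $t\ne0$,*
$$\|e^{-itH}P_{ac}(H)\|_{p\to p'}\lesssim|t|^{-\frac14(\frac1p-\frac1{p'})},$$
$$\|\cos(t\sqrt H)P_{ac}(H)\|_{p\to p'}+\Big\|\frac{\sin(t\sqrt H)}{t\sqrt H}P_{ac}(H)\Big\|_{p\to p'}\lesssim|t|^{-\frac13(\frac1p-\frac1{p'})}.$$

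*Proof.* The free estimates $\|e^{-it\Delta^2}\|_{1\to\infty}\lesssim|t|^{-1/4}$ and $\|e^{it\Delta}\|_{1\to\infty}\lesssim|t|^{-1/3}$ are proved in [13] and [17]. Interpolate them with the $\ell^2$ bounds, and use $\sqrt{\Delta^2}=-\Delta$ and $\frac{\sin ta}{ta}=\int_0^1\cos(sta)\,ds$. This gives the corollary for $V=0$. The general case follows from (1.1) and Theorem 1.1. ∎

## Appendix A. Fourier multipliers on the lattice $\mathbb Z$

The following are lattice forms of the classical theorems of Mikhlin–Hörmander and Bernstein.

**Lemma A.1.** *Let $\|m\|_{\mathcal M}\le1$. Then:*

(i) *$\|T_m\|_{\ell^1\to\ell^{1,\infty}}\lesssim1$;*

(ii) *$\displaystyle\|\check m\|_1\lesssim\sum_{j\ge0}\ \sup_{2^{-j-1}\le h\le2^{-j}}|m|^{1/2}$.*

*Proof.* Using a smooth partition of unity and conjugation by $(-1)^n$, we may assume that $m$ vanishes near $\pi$. Decompose it smoothly into pieces $m^{(j)}$ supported where $|\xi|\simeq2^{-j}$, with kernels $k_j$. Plancherel's theorem gives
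$$\|k_j\|_2\lesssim2^{-j/2}\|m^{(j)}\|_\infty,\qquad\|\langle n\rangle k_j\|_2\lesssim2^{j/2},$$
and the same bounds hold for $2^j\nabla k_j$. The inequality $\|k\|_1\lesssim\|k\|_2^{1/2}\|\langle n\rangle k\|_2^{1/2}$ now proves (ii). It also gives $\|\nabla k_j\|_1\lesssim2^{-j}$.

By Cauchy–Schwarz, $\sum_{|n|\ge|l|}|k_j(n)|\lesssim(2^{-j}|l|)^{-1/2}$ for $l\neq0$. Hence
$$\sum_{|n|\ge2|l|}|k_j(n-l)-k_j(n)|\lesssim\min\big(2^{-j}|l|,\ (2^{-j}|l|)^{-1/2}\big).$$
Summing in $j$ gives Hörmander's condition for $\check m$. An $\ell^2$-bounded convolution operator satisfying this condition is of weak type $(1,1)$, by the Calderón–Zygmund theorem on spaces of homogeneous type [2, Ch. III]. This proves (i). ∎
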